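\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\Sq}{\mathcal S}
\newcommand{\named}[2]{\medskip\noindent{\bf #1.} \emph{#2}\medskip}

\title{Zariski density of rational points is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety over $\QQ$. We show that no algorithm decides whether $X(\QQ)$ is Zariski dense in $X$. This remains true if the algorithm is given a rational point of $X$ and an oracle for Hilbert's tenth problem over $\QQ$: the density problem is $\Pi_2$-complete.

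More precisely, let $X$ carry an involution. We determine all sets which occur as the set of squarefree $d>0$ such that the quadratic twist $X^d$ has dense rational points. They are exactly the $\Pi_2$-sets. The proof combines the recent Diophantine definition of $\ZZ$ in $\QQ$ with a noetherian stabilization argument in a tower of double covers. It also applies to integral points over the ring of integers of any number field.

Finally we show that, over the fixed field $\QQ$, density on a smooth projective variety can be destroyed by removing a subvariety of arbitrarily large codimension.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a variety over $\QQ$. Two basic questions about $X(\QQ)$ are whether it is nonempty and whether it is dense; here and below `dense' refers to the Zariski topology. The first question is Hilbert's tenth problem over $\QQ$, which was recently shown to be undecidable \cite{OAI}. In this paper we determine the exact algorithmic complexity of the second question. It is strictly harder than the first.

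\subsection{The density problem}

\named{Problem (ZD)}{Find an algorithm which, given equations for a smooth, projective and geometrically integral variety $X$ over $\QQ$, decides whether $X(\QQ)$ is dense in $X$.}

For curves such an algorithm exists if Tate--Shafarevich groups of elliptic curves are finite, by Faltings' theorem \cite{Fal} and descent. In higher dimension the conjectures of Bombieri--Lang and Campana \cite{Cam} describe in geometric terms the varieties whose points become dense over some number field. We obtain a negative solution of (ZD).

\named{Corollary B}{The density problem in {\rm(ZD)} is $\Pi_2$-complete, even for varieties given together with a rational point. In particular it cannot be solved by an algorithm with an oracle for the existence of rational points.}

We recall that a set $A\subseteq\NN$ is a $\Pi_2$-set if there is a computably enumerable $B\subseteq\NN^2$ with
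\begin{equation}\label{eq:pi2}
A=\{d\in\NN:\ (d,n)\in B \textnormal{ for all } n\in\NN\}.
\end{equation}

\subsection{Quadratic twists and rational points}

The full complexity of (ZD) already appears among the twists of a single variety. Let $\Sq$ be the set of squarefree positive integers. If $X$ is a projective variety over $\QQ$ with an involution, then $X^d$ denotes its twist by $\QQ(\sqrt d)$. Our main result is as follows.

\named{Theorem A}{A subset $A\subseteq\Sq$ is a $\Pi_2$-set if and only if there is a smooth, projective and geometrically integral variety $X$ over $\QQ$ with an involution such that
$$A=\{d\in\Sq:\ X^d(\QQ)\textnormal{ is dense in }X^d\}.$$
One can take $X$ of dimension bounded by a constant which does not depend on $A$.}

For example $A$ can be any finite subset of $\Sq$, the set of primes, or the complement of any computably enumerable subset of $\Sq$. All the $X^d$ are isomorphic over $\bar\QQ$, so no geometric invariant distinguishes the dense twists from the others.

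\paragraph{Degree bounds.} When rational points are not dense, one would like to bound the degree of a hypersurface containing them. This is impossible in general.

\named{Corollary C}{There is a smooth, geometrically integral and closed $X\subset\PP^n_\QQ$, stable under a diagonal involution, for which no computable function $\beta$ has the following property: whenever $X^d(\QQ)$ is not dense, it lies on a hypersurface of degree at most $\beta(d)$ which does not contain $X^d$.}

\paragraph{Integral points.} We deduce Theorem~A from Theorem~\ref{thm:main}, which holds over many subrings of number fields. In particular it shows that the density of $\mathcal O_K$-points on affine varieties is undecidable, even with a halting oracle, for every number field $K$.

\paragraph{Known results.} By Davis--Putnam--Robinson--Matiyasevich \cite{Mat}, the Diophantine subsets of $\ZZ^c$ are the computably enumerable ones. Theorem~A is an analogue of this statement in which existence of points is replaced by density. Davis \cite{Dav} proved that one cannot decide whether an equation has infinitely many solutions in natural numbers, and Poonen \cite{Poo} reduced the existence problem over $\QQ$ to smooth projective varieties. After the undecidability result of OpenAI \cite{OAI}, Bhargava--Burungale \cite{BB} and the project \cite{ZQ} showed that $\ZZ$ is Diophantine in $\QQ$. We refer to Kozachinskiy--Pasten--Vidaux \cite{KPV} and Fehm--Hu \cite{FH} for other consequences of this theorem.

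The product $X\times\PP^1$ turns the existence of a rational point into the existence of infinitely many. We know of no comparable construction for density, and a priori all varieties arising in a proof of undecidability could have non-dense points. We are not aware of an earlier solution of (ZD).

\subsection{Punctured varieties}

Hassett--Tschinkel \cite{HT} asked whether potential density of integral points survives the removal of a closed subset of codimension at least two. Singular varieties can behave badly. For instance von K\"anel--Kret \cite{vKK} proved finiteness of integral points on the complement of the five singular points of the rational icosahedron surface, and Bartsch--Javanpeykar--Levin \cite{BJL} gave counterexamples with canonical singularities. We show that smooth varieties can behave badly as well if the ground field is kept fixed, even when any finite set of primes may be inverted.

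\named{Theorem D}{For each $c\geq2$ there are a smooth, projective and geometrically integral variety $X$ over $\QQ$ and a smooth closed $Z\subset X$ of codimension $c$ such that $X(\QQ)$ is dense but $X\setminus Z$ does not have dense integral points over $\QQ$.}

In the quasi-projective case there is an elementary example. Let $E$ be the elliptic curve $y^2+y=x^3-x$. Blow up the origin of $E\times E$, and let $X_E$ be the complement of the strict transform of $\{0\}\times E$. Then $Z_E=(E[2]\setminus\{0\})\times E[2]$ is a finite subscheme of $X_E$.

\named{Proposition E}{The smooth surface $X_E$ has dense integral points over $\QQ$, whereas $X_E\setminus Z_E$ does not.}

\subsection{General construction}

\paragraph{Main idea.} A Diophantine definition of $D\subseteq\NN$ is a variety $V$ with a function $t$ such that $t(V(\QQ))=D$. It gives no control over the closure of $V(\QQ)$, and we do not try to compute this closure. Instead we make $D$ self-similar. Write $t=d_0d_1^2d_2^4\cdots$ with `digits' $d_i\in\Sq$. We arrange that infinitely many $t\in D$ begin with a given word exactly when all its letters lie in $A$. Each such word determines a closed subset of $V$, and we choose a word for which this subset is minimal. Appending a letter $d\in A$ then leaves the closure unchanged, while appending $d\notin A$ leaves only finitely many values of $t$. After passing to a suitable cover, prescribing the next digit amounts to choosing a quadratic twist.

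\paragraph{Limitations.} The minimal word is not found effectively, so the varieties in Theorem~A are not explicit. Theorems~A and D and Corollaries~B and C rest on the preprint \cite{BB}; the case of rings of integers and Proposition~E do not. We prove nothing about potential density. In particular the question of Hassett--Tschinkel for smooth varieties, with field extensions allowed, is not settled here.

\subsection{Outline}

Section~\ref{sec:dioph} collects the results on Diophantine sets which we use. In Section~\ref{sec:main} we state and prove the general construction, and in Section~\ref{sec:complete} we deduce Theorem~A and its corollaries. Punctured varieties are treated in Section~\ref{sec:punct}.

\section{Notation and Conventions}

\paragraph{Computability.} We put $\NN=\{1,2,\dotsc\}$ and we abbreviate `computably enumerable' by c.e. Let $(L_e)_{e\in\NN}$ be a standard list of the c.e.\ subsets of $\NN$. The set
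$$\mathrm{Inf}=\{e:\ L_e\textnormal{ is infinite}\}$$
is $\Pi_2$-complete: it is a $\Pi_2$-set, and every $\Pi_2$-set is its preimage under a computable function. It is not decidable with an oracle for the halting problem. For these facts and for Kleene's recursion theorem we refer to \cite{Soa}.

\paragraph{Varieties.} Varieties are reduced but not necessarily irreducible. Let $K$ be a number field. For a subring $R\subseteq K$ and a closed $V\subseteq\Af^N_K$, we write $V(R)=V(K)\cap R^N$. We use two standard facts: an irreducible variety with dense $K$-points is geometrically integral, and a dense subset of a variety meets each irreducible component in a dense subset of that component.

A variety $U$ over $\QQ$ \emph{has dense integral points over $\QQ$} if there are $M\in\NN$ and a separated $\ZZ[1/M]$-scheme $\mathcal U$ of finite type with generic fiber $U$ such that $\mathcal U(\ZZ[1/M])$ is dense in $U$. Any two such models become isomorphic after inverting finitely many primes. To disprove density it therefore suffices to treat one model over $\ZZ[1/M_0]$ and all multiples $M$ of $M_0$.

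\section{Diophantine sets}\label{sec:dioph}

Let $K$ be a number field and let $R\subseteq K$ be a subring with fraction field $K$. A subset $D\subseteq R^c$ is \emph{Diophantine in $R$} if there is a closed $V\subseteq\Af^N_K$ such that $D$ is the image of $V(R)$ under the projection to the first $c$ coordinates. We use the following results.

\begin{theorem}\label{thm:inputs}
The following statements hold.
\begin{itemize}
\item[(i)] {\rm(Davis--Putnam--Robinson--Matiyasevich \cite{Mat})} Every c.e.\ subset of $\ZZ^c$ is Diophantine in $\ZZ$.
\item[(ii)] {\rm(Koymans--Pagano \cite{KP}, Alp\"oge--Bhargava--Ho--Shnidman \cite{ABHS})} The set $\ZZ$ is Diophantine in $\mathcal O_K$ for every number field $K$.
\item[(iii)] {\rm(Bhargava--Burungale \cite{BB}, see also \cite{ZQ})} The set $\ZZ$ is Diophantine in $\QQ$.
\end{itemize}
\end{theorem}

The next lemma is a well-known consequence; compare \cite[\S1]{FH}.

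\begin{lemma}\label{lem:dprm}
Suppose that $\ZZ$ is Diophantine in $R$. Then every c.e.\ set $D\subseteq\ZZ^c$ is Diophantine in $R$. For $c=1$ one can take $V\subseteq\Af^N_K$ with $N$ depending only on $R$.
\end{lemma}
\begin{proof}
Take a definition of $D$ in $\ZZ$ from Theorem~\ref{thm:inputs}~(i), and use the definition of $\ZZ$ in $R$ to force each of its variables into $\ZZ$. For the second assertion, apply the first to a c.e.\ subset of $\ZZ^2$ having every c.e.\ subset of $\ZZ$ as a slice, and then fix one coordinate.
\end{proof}

\section{Twists with prescribed density}\label{sec:main}

Let $K$ and $R$ be as above, and assume that $\ZZ$ is Diophantine in $R$. Let $\Delta$ be the discriminant of $K$ and let $\Sq_K$ be the set of $d\in\Sq$ coprime to $\Delta$. Thus $\Sq_\QQ=\Sq$.

\subsection{Result}

For a closed subvariety $W\subseteq\Af^N_K\times\Af^1_K$ and $d\in\Sq_K$, we put
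$$W_d=\{(x,y):\ (x,dy^2)\in W\}\subseteq\Af^N_K\times\Af^1_K.$$
This is the twist by $K(\sqrt d)$ of $W_1$ with respect to the involution $y\mapsto-y$.

\begin{theorem}\label{thm:main}
Let $A\subseteq\Sq_K$ be a nonempty $\Pi_2$-set. Then there is a closed subvariety $W\subseteq\Af^N_K\times\Af^1_K$, with $N$ depending only on $R$, such that the following hold for all $d\in\Sq_K$.
\begin{itemize}
\item[(i)] The variety $W_d$ is geometrically integral.
\item[(ii)] The set $W_d(R)$ is dense in $W_d$ if and only if $d\in A$.
\end{itemize}
\end{theorem}

We fix $A$ for the rest of this section and divide the proof into three lemmas.

\subsection{A self-similar set of integers}

Let $t\in\NN$ be coprime to $\Delta$. Writing each exponent $v_p(t)$ in base two gives a unique expansion
$$t=\prod_{i\geq0}d_i(t)^{2^i},\qquad d_i(t)\in\Sq_K,$$
with $d_i(t)=1$ for almost all $i$. For $t>1$ let $s(t)$ be the largest $i$ with $d_i(t)\neq1$.

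A \emph{word} of length $r\geq0$ is a sequence $\nu=(d_0,\dotsc,d_{r-1})$ in $\Sq_K$. It is an \emph{$A$-word} if all its letters lie in $A$. We write $\nu d$ for the word obtained by appending $d$, and we put
$$c_\nu=\prod_{i<r}d_i^{2^i}.$$
We say that $t$ \emph{begins with} $\nu$ if $d_i(t)=d_i$ for all $i<r$. This is equivalent to each of the two conditions
\begin{equation}\label{eq:begins}
t=c_\nu n^{2^r}\textnormal{ for some }n\in\NN;\qquad v_p(t)\equiv v_p(c_\nu)\bmod 2^r\textnormal{ for all }p\nmid\Delta.
\end{equation}

\begin{lemma}\label{lem:D}
There is a c.e.\ set $D$ of positive integers coprime to $\Delta$ such that every $A$-word $\nu$ has the following properties.
\begin{itemize}
\item[(i)] Infinitely many $t\in D$ begin with $\nu$.
\item[(ii)] If $d\in\Sq_K\setminus A$, then only finitely many $t\in D$ begin with $\nu d$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $B$ as in \eqref{eq:pi2}. Let $D$ be the set of $t>1$ coprime to $\Delta$ such that
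$$(d_i(t),n)\in B\quad\textnormal{for all }i<s(t)\textnormal{ and all }n\leq t.$$
These are finitely many c.e.\ conditions, which can be listed from $t$. Hence $D$ is c.e.

Let $r$ be the length of $\nu$. For each prime $p\nmid\Delta$, the number $t=c_\nu p^{2^r}$ has $s(t)=r$ and $d_i(t)\in A$ for $i<r$. Thus it lies in $D$, which proves (i).

For (ii) choose $n$ with $(d,n)\notin B$, and suppose that $t\in D$ begins with $\nu d$. If $s(t)>r$, then $d_r(t)=d$ and the definition of $D$ force $t<n$. If $s(t)\leq r$, then $t=c_{\nu d}$.
\end{proof}

\subsection{Stabilizing the closure}

By Lemma~\ref{lem:dprm} there is a closed $V\subseteq\Af^N_K$ whose first coordinate $t$ satisfies $t(V(R))=D$. For a word $\nu$ we define
$$\Sigma_\nu=\{x\in V(R):\ t(x)\textnormal{ begins with }\nu\}.$$
If $\nu'$ extends $\nu$, then $\Sigma_{\nu'}\subseteq\Sigma_\nu$.

\begin{lemma}\label{lem:stable}
There are an $A$-word $\nu$ and a geometrically integral closed $Y\subseteq V$, on which $t$ is not constant, such that $\Sigma_{\nu'}\cap Y$ is dense in $Y$ for every $A$-word $\nu'$ extending $\nu$.
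\end{lemma}
\begin{proof}
As $V$ is noetherian, we can choose an $A$-word $\nu$ for which the closure $\overline{\Sigma_\nu}$ is minimal under inclusion. Then $\overline{\Sigma_{\nu'}}=\overline{\Sigma_\nu}$ for each $A$-word $\nu'$ extending $\nu$. By Lemma~\ref{lem:D}~(i), the function $t$ takes infinitely many values on $\Sigma_\nu$. Hence it is not constant on some irreducible component $Y$ of $\overline{\Sigma_\nu}$. Each $\Sigma_{\nu'}\cap Y$ is dense in $Y$. In particular $Y(K)$ is dense, so $Y$ is geometrically integral.
\end{proof}

The conclusion of Lemma~\ref{lem:stable} persists when $\nu$ is replaced by an $A$-word extending it. Such extensions exist in every length, since $A$ is nonempty.

\subsection{Extracting roots}

We would like to adjoin to $K(Y)$ a $2^r$-th root of $t/c_\nu$, where $r$ is the length of $\nu$. The resulting cover may be reducible, and we need one component which works for all $d\in A$ at once. A second minimality argument provides it.

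\begin{lemma}\label{lem:root}
There are an $A$-word $\nu$, of length $r$ say, and a geometrically integral closed $W\subseteq V\times\Af^1_K$, with last coordinate $w$, such that the following hold.
\begin{itemize}
\item[(i)] On $W$ we have $t=c_\nu w^{2^r}$, and $w$ is not a square in $\bar K(W)$.
\item[(ii)] For each $d\in A$, the points $(x,dy^2)\in W$ with $x\in V(R)$ and $y\in\NN$ are dense in $W$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $\nu$ and $Y$ from Lemma~\ref{lem:stable} and put $F=K(Y)$. The group $F^\times/K^\times$ is free abelian, because it embeds in the divisor group of a normal projective model of $Y$. As $t\notin K$, we can therefore write
$$t=bu^{2^a},\qquad a\geq0,\quad b\in K^\times,\quad u\in F^\times\setminus K^\times F^{\times2}.$$
The function $u$ is not a square in $\bar K(Y)$. Otherwise $F(\sqrt u)$ would be a constant extension $F(\sqrt e)$ with $e\in K^\times$, and then $u\in eF^{\times2}$. Let $Y^\circ\subseteq Y$ be a dense open on which $u$ is regular and invertible.

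We first normalize $u$. Extend $\nu$ so that its length is at least $a$, and let $\mu$ be the word formed by its first $a$ letters. By \eqref{eq:begins}, each $x\in\Sigma_\nu$ satisfies $t(x)=c_\mu n(x)^{2^a}$ for a unique $n(x)\in\NN$. Choose $x_0\in\Sigma_\nu\cap Y^\circ$ and multiply $u$ by $n(x_0)/u(x_0)$. Evaluating at $x_0$ shows that now
\begin{equation}\label{eq:tu}
t=c_\mu u^{2^a}.
\end{equation}
Hence each $x\in\Sigma_\nu\cap Y^\circ$ satisfies $u(x)=\zeta n(x)$ for some $\zeta\in K$ with $\zeta^{2^a}=1$.

For an $A$-word $\nu'$ extending $\nu$, let $T(\nu')$ be the set of those $\zeta$ for which
$$\{x\in\Sigma_{\nu'}\cap Y^\circ:\ u(x)=\zeta n(x)\}$$
is dense in $Y$. The set $T(\nu')$ is finite, it is nonempty because $Y$ is irreducible, and it can only shrink when $\nu'$ is extended. We replace $\nu$ by an extension for which it is minimal, choose $\zeta\in T(\nu)$, and replace $u$ by $u/\zeta$. Then \eqref{eq:tu} still holds, and for every $d\in A$ the set
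\begin{equation}\label{eq:omega}
\Omega_d=\{x\in\Sigma_{\nu d}\cap Y^\circ:\ u(x)=n(x)\}\quad\textnormal{is dense in }Y.
\end{equation}

We now construct $W$. Write $\nu=(d_0,\dotsc,d_{r-1})$ and put
$$m=2^{r-a},\qquad c=\prod_{a\leq i<r}d_i^{2^{i-a}},$$
so that $c_\nu=c_\mu c^{2^a}$. Let $W$ be the closure in $V\times\Af^1_K$ of
$$W^\circ=\{(x,w):\ x\in Y^\circ,\ u(x)=cw^m\}.$$
The field $\bar K(Y)$ contains all roots of unity, $u/c$ is not a square in it, and $2m$ is a power of two. By Kummer theory a $2m$-th root of $u/c$ thus has degree $2m$ over $\bar K(Y)$. It follows that $W$ is geometrically integral and that $w$ is not a square in $\bar K(W)$. Moreover \eqref{eq:tu} gives $t=c_\nu w^{2^r}$ on $W^\circ$, and hence on $W$. This proves (i).

To prove (ii), let $d\in A$ and $x\in\Omega_d$. By \eqref{eq:begins} there is $y\in\NN$ with
$$t(x)=c_\nu(dy^2)^{2^r}=c_\mu\bigl(c(dy^2)^m\bigr)^{2^a}.$$
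Thus $u(x)=n(x)=c(dy^2)^m$, which means that $(x,dy^2)\in W^\circ$. By \eqref{eq:omega} these points have dense image in $Y$. As $W$ is irreducible and $\dim W=\dim Y$, they are dense in $W$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $\nu$, $r$ and $W$ from Lemma~\ref{lem:root}, and let $d\in\Sq_K$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ring $\bar K[W][y]/(dy^2-w)$ is free over $\bar K[W]$, so it embeds in $\bar K(W)[y]/(dy^2-w)$. The latter is a field by Lemma~\ref{lem:root}~(i). This proves (i).

Suppose that $d\in A$. By Lemma~\ref{lem:root}~(ii), the image of $W_d(R)$ under the finite morphism $W_d\to W$ is dense. As $W_d$ is irreducible, $W_d(R)$ is dense in $W_d$.

Suppose now that $d\notin A$ and let $(x,y)\in W_d(R)$. Then $x\in V(R)$, so $t(x)\in D$. Lemma~\ref{lem:root}~(i) gives
$$t(x)=c_\nu(dy^2)^{2^r}=c_{\nu d}\,y^{2^{r+1}},\qquad y\in K^\times.$$
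Each prime $p\nmid\Delta$ is unramified in $K$, and hence $v_p(t(x))\equiv v_p(c_{\nu d})$ modulo $2^{r+1}$. Thus $t(x)$ begins with $\nu d$ by \eqref{eq:begins}. Lemma~\ref{lem:D}~(ii) now shows that $t$ takes only finitely many values on $W_d(R)$. On the other hand $w$, and therefore $t$, is not constant on $W_d$, since $w$ is not a square in $\bar K(W)$. We conclude that $W_d(R)$ is not dense.
\end{proof}

\section{Completing the proof of Theorem A and its corollaries}\label{sec:complete}

We first bound the complexity of density from above. Let $X\subseteq\PP^n_\QQ$ be integral and closed. For $k\in\NN$ we consider the following condition.
\begin{itemize}
\item[$(*)_k$] There is a finite $\Sigma\subseteq X(\QQ)$ such that every form of degree $k$ vanishing on $\Sigma$ vanishes on $X$.
\end{itemize}

\begin{lemma}\label{lem:upper}
The set $X(\QQ)$ is dense if and only if $(*)_k$ holds for all $k$. Condition $(*)_k$ is c.e.\ in $k$ and in the equations of $X$.
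\end{lemma}
\begin{proof}
The space of forms of degree $k$ has finite dimension. Hence $(*)_k$ says that every such form vanishing on $X(\QQ)$ vanishes on $X$, which gives the first assertion. For a given $\Sigma$ the condition can be decided by linear algebra and a radical membership test. Running through all finite $\Sigma\subseteq X(\QQ)$ gives the second assertion.
\end{proof}

Let $X$ be projective with an involution $\sigma$, and let $\mathcal L$ be very ample. The bundle $\mathcal L\otimes\sigma^*\mathcal L$ embeds $X$ in some $\PP^n_\QQ$ so that $\sigma$ multiplies each coordinate by $\pm1$. Scaling the coordinates of sign $-1$ by $\sqrt d$ gives an embedding $X^d\subseteq\PP^n_\QQ$ whose equations can be computed from $d$. We always use such embeddings.

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{lem:upper}, the set of $d\in\Sq$ with $X^d(\QQ)$ dense is a $\Pi_2$-set.

Conversely let $A\subseteq\Sq$ be a $\Pi_2$-set. If $A$ is empty, then by Faltings \cite{Fal} we can take a curve of genus two with its hyperelliptic involution. Otherwise Theorem~\ref{thm:inputs}~(iii) allows us to apply Theorem~\ref{thm:main} with $R=K=\QQ$. The involution of $W_1$ extends to its closure in $\PP^N\times\PP^1$. Functorial resolution of singularities \cite[Ch.~3]{Kol} gives a smooth projective $X$ with an involution which is equivariantly birational to $W_1$. Then $X^d$ is birational to $W_d$ over $\QQ$. Density of rational points is a birational invariant, so $X^d(\QQ)$ is dense exactly when $d\in A$. Finally $\dim X\leq N+1$, and $N$ does not depend on $A$.
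\end{proof}

For the corollaries we let $p_e$ be the $e$-th prime, and we take $X$ as in Theorem~A for the $\Pi_2$-set $A=\{p_e:\ e\in\mathrm{Inf}\}$.

\begin{proof}[Proof of Corollary B]
The density problem is $\Pi_2$ by Lemma~\ref{lem:upper}, and the computable map $e\mapsto X^{p_e}$ reduces $\mathrm{Inf}$ to it. Hence it is $\Pi_2$-complete.

We next arrange that the varieties have rational points. The recursion theorem with parameters gives a computable function $g$ such that
$$L_{g(e)}=L_e\cup\{h\in\NN:\ X^{p_{g(e)}}\textnormal{ has no rational point of height}\leq h\}.$$
If $X^{p_{g(e)}}(\QQ)$ were empty, then $L_{g(e)}=\NN$ and thus $X^{p_{g(e)}}(\QQ)$ would be dense, which is absurd. Hence a rational point exists and can be found by search. Moreover $L_{g(e)}\setminus L_e$ is finite. Thus $X^{p_{g(e)}}(\QQ)$ is dense if and only if $e\in\mathrm{Inf}$, as required.

The last assertion follows because the existence of a rational point can be decided with a halting oracle, while $\mathrm{Inf}$ cannot.
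\end{proof}

\begin{proof}[Proof of Corollary C]
Suppose that $\beta$ exists for our $X$. If $d\in A$, then $X^d$ satisfies $(*)_k$ for all $k$. If $d\notin A$, then $(*)_k$ fails for some $k\leq\beta(d)$. Hence $d\in A$ if and only if $(*)_k$ holds for all $k\leq\beta(d)$. By Lemma~\ref{lem:upper} this makes $A$, and therefore $\mathrm{Inf}$, computably enumerable. This is a contradiction.
\end{proof}

\section{Punctured varieties}\label{sec:punct}

\subsection{Proof of Theorem D}

Let $q_1,q_2,\dotsc$ be a computable list of $\QQ^c$, and let $g_1,g_2,\dotsc$ be a computable list of the nonzero polynomials in $\QQ[x_1,\dotsc,x_c]$.

\begin{lemma}\label{lem:seq}
There is a computable sequence $(z_n)$ in $\ZZ^c$ such that for all $j\leq n$ we have $g_j(z_n)\neq0$, and $z_n\equiv q_j$ modulo some prime $p>n$ at which $q_j$ is integral.
\end{lemma}
\begin{proof}
Choose distinct primes $p_{n,1},\dotsc,p_{n,n}>n$ with $q_j$ integral at $p_{n,j}$. The solutions of the $n$ congruences form a coset of a finite index subgroup of $\ZZ^c$. This coset is dense in $\Af^c_\QQ$, so a search finds a point of it at which $g_1\cdots g_n$ does not vanish.
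\end{proof}

\begin{proof}[Proof of Theorem D]
The set $D=\{z_n\}$ is c.e. Each nonzero polynomial vanishes at $z_n$ for only finitely many $n$. Hence $D$ is infinite and each of its infinite subsets is dense in $\Af^c_\QQ$.

Theorem~\ref{thm:inputs}~(iii) and Lemma~\ref{lem:dprm} give a morphism $V\to\Af^c_\QQ$ which maps $V(\QQ)$ onto $D$. Some irreducible component $Y$ of $\overline{V(\QQ)}$ has rational points over infinitely many elements of $D$. Then $Y(\QQ)$ is dense in $Y$, the variety $Y$ is geometrically integral, and $Y\to\Af^c_\QQ$ is dominant. Choose a smooth projective model $X$ of $Y$ on which this map extends to a morphism $f:X\to\PP^c$. Let $U\subseteq X$ be a dense open which is identified with an open of $Y$. Then $X(\QQ)$ is dense and $f(U(\QQ))\subseteq D$.

The morphism $f$ is surjective. By generic smoothness there is an index $j$ such that $Z=f^{-1}(q_j)$ is smooth of codimension $c$. Spread $f$ out to a morphism $\mathcal X\to\PP^c$ of projective schemes over $\ZZ[1/M_0]$. Let $\mathcal U\subset\mathcal X$ be the complement of the preimage of the section $q_j$. This is a model of $X\setminus Z$.

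Let $M$ be a multiple of $M_0$, and let $x\in\mathcal U(\ZZ[1/M])$ have its generic point in $U$. Then $f(x)=z_n$ for some $n$, and $z_n$ is not congruent to $q_j$ modulo any prime $p\nmid M$. Lemma~\ref{lem:seq} therefore gives $n<\max(j,M)$. Thus $\mathcal U(\ZZ[1/M])$ lies in the union of $X\setminus U$ and finitely many fibers of $f$, and it is not dense.
\end{proof}

\subsection{Proof of Proposition E}

The curve $E$ has conductor $37$, and $E(\QQ)$ is infinite cyclic with generator $P_0=(0,0)$; see \cite{Cre}. We use Silverman's theorem on primitive divisors \cite{Sil}: for all but finitely many $m\in\NN$ there is a prime modulo which $P_0$ has order exactly $m$.

\begin{proof}[Proof of Proposition E]
The construction of $X_E$ and $Z_E$, applied to the smooth model of $E$ over $\ZZ[1/74]$, gives a model $\mathcal X$ of $X_E$ with a closed subscheme $\mathcal Z$. For $p\nmid74$ and $P\in E(\QQ)$, let $i_p(P)$ be the intersection multiplicity at $p$ of $P$ with the zero section, where $i_p(0)=\infty$. If $z_1,z_2$ are local parameters along the zero sections of the two factors, then near the origin $\mathcal X$ is the chart of the blow-up on which $z_2/z_1$ is regular. Hence a pair $(P,Q)$ with $P\neq0$ lies in $\mathcal X(\ZZ_p)$ if and only if
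\begin{equation}\label{eq:div}
i_p(P)\leq i_p(Q).
\end{equation}
All pairs $(P,kP)$ with $P\neq0$ and $k\in\NN$ satisfy \eqref{eq:div}. They are dense in each of the infinitely many graphs of multiplication by $k$. Thus $\mathcal X(\ZZ[1/74])$ is dense.

Now let $M$ be a multiple of $74$. By Silverman's theorem there is $m_0\in\NN$ such that each $m\geq m_0$ is the order of $P_0$ modulo some prime not dividing $M$. Suppose that $(mP_0,nP_0)$ lies in $\mathcal X(\ZZ[1/M])$ and that $|m|\geq m_0$. Applying \eqref{eq:div} at a prime $p\nmid M$ where $P_0$ has order $|m|$ gives $m\mid n$. Next take a prime $p\nmid M$ where $P_0$ has order $2|m|$. Modulo this prime $mP_0$ has order two and $nP_0$ is killed by two, so the point meets $\mathcal Z$.

It follows that $(\mathcal X\setminus\mathcal Z)(\ZZ[1/M])$ lies in the fibers of the first projection over the finitely many points $mP_0$ with $|m|<m_0$. In particular it is not dense.
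\end{proof}

\end{document}
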